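\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Brown representability and its dual]%
{Brown representability and its dual are equivalent for homotopy categories of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reg}{\mathfrak{R}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\newcommand{\Mod}{\hbox{\rm Mod-}}
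\newcommand{\Flat}{\hbox{\rm Flat-}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
For every abelian category $\A$, the homotopy category $\Htp\A$ satisfies Brown representability if and only if it satisfies Brown representability for the dual. Over an accessible additive category with coproducts, the dual property forces the homotopy category to be well generated. Neither statement extends to all complete and cocomplete additive categories: we construct one whose homotopy category is locally well generated and satisfies only the dual form of Brown representability.
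\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

Modoi and \v{S}\v{t}ov\'\i\v{c}ek~\cite{MS12} found one obstruction to Brown representability for homotopy categories of complexes, and another one to Brown representability for the dual. We prove here that over any abelian category the two obstructions are the same, and we examine how much of this remains true over additive categories.

\smallskip

We begin with what is known. A triangulated category $\T$ \emph{satisfies Brown representability} if it has coproducts and all cohomological functors $\T^\op \to \Ab$ taking coproducts to products are representable. It \emph{satisfies Brown representability for the dual} if $\T^\op$ has this property. Well generated categories satisfy Brown representability by~\cite[Proposition 8.4.2]{Nee01}. The main result of~\cite{MS12} is the converse for \emph{locally well generated} categories. These are the triangulated categories with coproducts in which each localizing subcategory generated by a set is well generated.

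For homotopy categories there are more concrete criteria. Write $\Add X$ and $\Prod X$ for the classes of summands of coproducts and of products of copies of an object $X$. An additive category $\B$ with coproducts is \emph{pure semisimple} if $\B = \Add X$ for some $X$. An additive category $\B$ with products has a \emph{product generator} if $\B = \Prod Y$ for some $Y$. If $\A$ is abelian and has products and coproducts, then~\cite[Theorem 2]{MS12}, its converse due to Modoi~\cite[Theorem 10]{Mo13}, and their duals give:

\smallskip
\begin{center}
\begin{tabular}{rcl}
Brown representability for $\Htp\A$ & $\Longleftrightarrow$ & $\A$ is pure semisimple, \\
Brown representability for $\Htp\A^\op$ & $\Longleftrightarrow$ & $\A$ has a product generator.
\end{tabular}
\end{center}
\smallskip

This does not relate the two lines for a fixed $\A$. The question whether they can differ was raised for module categories in~\cite[Remark 11]{Mo13}. Breaz~\cite{Br15} showed that for $\A = \Mod R$ they are equivalent, provided that there are no measurable cardinals. His argument deduces that a module $Y$ is $\Sigma$--pure injective from the inclusion $\Add Y \subseteq \Prod Y$. \v{S}aroch~\cite{Sa15} proved that this step is valid whenever the cardinality of $Y$ is not $\omega$--measurable, and that under a large cardinal assumption it is false in general. The same inclusion is studied for locally finitely presented categories in~\cite{BR25}.

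Our first result assumes nothing about cardinals and nothing about the abelian category. In particular, it requires neither a generator nor exactness of direct limits.

\begin{thm}\label{thm:abelian}
The following are equivalent for any abelian category $\A$:
\begin{enumerate}
\item $\Htp\A$ satisfies Brown representability.
\item $\Htp\A$ satisfies Brown representability for the dual.
\item $\A$ has coproducts and is pure semisimple.
\item $\A$ has products and a product generator.
\end{enumerate}
In particular, for $\A = \Mod R$ each condition holds if and only if the ring $R$ is right pure semisimple.
\end{thm}

\smallskip

Next we return to the main result of~\cite{MS12}, whose authors point out that they have no counterpart of it for the dual. The natural candidate would say that a locally well generated category satisfying Brown representability for the dual is well generated. We prove this for homotopy categories of accessible categories, which need be neither abelian nor closed under products.

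\begin{thm}\label{thm:accessible}
Let $\B$ be an accessible additive category with coproducts. Then $\Htp\B$ is locally well generated, and if it satisfies Brown representability for the dual, then it is well generated.

If $\B$ is locally presentable (for instance Grothendieck) or finitely accessible, then $\Htp\B$ satisfies Brown representability for the dual if and only if it is well generated. In particular, $\Htp{\Flat R}$ satisfies Brown representability for the dual if and only if $R$ is right perfect.
\end{thm}

We do not prove the equivalence in the second part for all accessible $\B$ with coproducts.

\smallskip

One would now like to replace ``abelian'' in Theorem~\ref{thm:abelian} by ``complete and cocomplete additive'', and to extend the first part of Theorem~\ref{thm:accessible} to all locally well generated categories. Our last result shows that both extensions are false. It also shows that the converse of~\cite[Theorem 2]{MS12}, proved in~\cite{Mo13} for categories with kernels or images, fails without such an assumption.

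\begin{thm}\label{thm:examples}
There are additive categories $\B_1$ and $\B_2$ with products, coproducts, splitting idempotents and a product generator, whose homotopy categories are locally well generated and have the following properties:
\begin{enumerate}
\item $\B_1$ is complete and cocomplete, and $\Htp{\B_1}$ satisfies Brown representability for the dual but not Brown representability. In particular, $\Htp{\B_1}$ is not well generated.
\item $\Htp{\B_2}$ satisfies neither form of Brown representability.
\end{enumerate}
\end{thm}

\subsection*{Acknowledgments}
Two ideas are borrowed from elsewhere. Classifying morphisms up to mutual factorization by subgroups of $\Hom$--groups, as in Lemma~\ref{lem:count}, comes from Auslander's theory of morphisms determined by objects~\cite{Au78}. Objects with a proper class of coordinates, almost all of them trivial, as in Section~\ref{sec:examples}, go back to an example of Freyd used by Casacuberta and Neeman~\cite{CN09}.

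% ------------------------------------------------------------------------------
\section{Test sets in exact categories}
\label{sec:exact}

A set $\clS$ of objects of a triangulated category $\T$ is called \emph{generating} if each non-zero object receives a non-zero morphism from a shift of an object of $\clS$. \emph{Cogenerating} sets are defined dually. We use the obstruction of Modoi and \v{S}\v{t}ov\'\i\v{c}ek in the following form.

\begin{prop}[{\cite[Remark 4 and Proposition 5]{MS12}}]\label{prop:MS}
A triangulated category satisfying Brown representability has a generating set. A triangulated category satisfying Brown representability for the dual has a cogenerating set.
\end{prop}

\begin{rem}\label{rem:sets}
All our categories have small $\Hom$--sets. As in~\cite{MS12}, we allow choices from proper classes. Formally we work in the von~Neumann--Bernays--G\"odel set theory with global choice, which is conservative over ZFC. No further axiom is used.
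\end{rem}

We shall apply cogenerating sets only to bounded complexes.

\begin{lem}\label{lem:bounded}
Let $\B$ be an additive category and $\T \subseteq \Htp\B$ a full triangulated subcategory with a cogenerating set $\clS$. Let $\C$ be the set of all components of complexes in $\clS$. If $Z \in \T$ is bounded and the complex $\B(Z,C)$ is acyclic for each $C \in \C$, then $Z$ is contractible.
\end{lem}

\begin{proof}
By assumption, $Z$ has no non-zero morphism in $\Htp\B$ to a shift of an object of $\C$. By induction on the length, it has none to any bounded complex whose non-zero components lie in $\C$. Let $S \in \clS$ and $n \in \Z$. Since $Z$ is bounded, the group $\Hom_{\Htp\B}(Z,S[n])$ does not change if we replace $S$ by a sufficiently long bounded brutal truncation. Hence this group vanishes, and $Z = 0$ in $\T$.
\end{proof}

Let now $\E$ be an exact category; see~\cite{Bu10} for the basic facts. We call its admissible short exact sequences, monomorphisms and epimorphisms \emph{conflations}, \emph{inflations} and \emph{deflations}.

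\begin{defn}\label{def:test}
A set $\C$ of objects of $\E$ is a \emph{right test set} if a conflation $K \to E \to M$ splits whenever all morphisms $K \to C$ with $C \in \C$ extend to $E$. Dually, a set $\G$ is a \emph{left test set} if such a conflation splits whenever all morphisms $G \to M$ with $G \in \G$ lift to $E$.

Two inflations $i\colon A \to B$ and $i'\colon A \to B'$ are \emph{equivalent} if $i' = ai$ and $i = bi'$ for some morphisms $a$ and $b$, not necessarily invertible. Equivalence of deflations with a common codomain is defined dually.
\end{defn}

\begin{lem}\label{lem:count}
If $\E$ has a right test set, then for each $A \in \E$ the inflations with domain $A$ have a set of representatives up to equivalence. Dually, if $\E$ has a left test set, the same holds for the deflations with codomain $A$.
\end{lem}

\begin{proof}
Let $\C$ be a right test set. To an inflation $i\colon A \to B$ we assign the subgroups
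\[ I_C(i) = \{ fi \mid f \in \E(B,C) \} \subseteq \E(A,C) \qquad (C \in \C). \]
There is only a set of such families of subgroups. So it is enough to show that $i$ factors through an inflation $i'\colon A \to B'$ whenever $I_C(i) \subseteq I_C(i')$ for all $C \in \C$.

The pushout of $i'$ along $i$ consists of an inflation $j\colon B \to Q$ and a morphism $u\colon B' \to Q$ with $ji = ui'$. Given $f\colon B \to C$ with $C \in \C$, we have $fi = f'i'$ for some $f'\colon B' \to C$, so $f$ extends to $Q$. As $\C$ is a right test set, $j$ has a retraction $r$. Then $i = rji = rui'$.
\end{proof}

The following symmetry is the source of Theorems~\ref{thm:abelian} and~\ref{thm:accessible}.

\begin{prop}\label{prop:symmetry}
An exact category has a right test set if and only if it has a left test set.
\end{prop}

\begin{proof}
By duality it suffices to prove one implication, so let $\C$ be a right test set. Using Lemma~\ref{lem:count}, choose a set of representatives of the inflations whose domain lies in $\C$, and let $\G$ be the set of their cokernels. We claim that $\G$ is a left test set.

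Let $K \to E \to M$ be a non-split conflation. Some morphism $K \to C$ with $C \in \C$ does not extend to $E$, so the pushout along it is a non-split conflation
\[ C \overset{j}\la E' \overset{p}\la M. \]
Let $i\colon C \to E''$ be the representative equivalent to $j$, say $j = ai$ and $i = bj$, and let $q\colon E'' \to G$ be its cokernel. Since $pai = 0$, there is $u\colon G \to M$ with $uq = pa$.

Suppose that $u$ lifts to $E$. Then it also lifts to $E'$, say $u = pv$. Now $p(a - vq) = 0$, so $a - vq = jr$ for some $r\colon E'' \to C$. Composing with $i$ gives $j = jri$, whence $ri = 1_C$. But then $rbj = 1_C$, although $j$ does not split. Thus $u$ does not lift to $E$, and the claim follows.
\end{proof}

As a first consequence, one and the same condition obstructs both forms of Brown representability. We view conflations as complexes with three terms.

\begin{prop}\label{prop:exact}
Let $\E$ be an exact category with coproducts. Assume that there is a set $\clP$ of objects such that each object of $\E$ admits a deflation from a coproduct of objects of $\clP$. Let $\T \subseteq \Htp\E$ be a full triangulated subcategory containing all conflations. If $\T$ satisfies Brown representability or Brown representability for the dual, then $\E$ is pure semisimple.
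\end{prop}

\begin{proof}
By Proposition~\ref{prop:MS} and Lemma~\ref{lem:bounded} or its dual, $\E$ has a right or a left test set. In either case it has a left test set $\G$ by Proposition~\ref{prop:symmetry}.

Given $M \in \E$, take a deflation $p\colon P \to M$ from a coproduct of objects of $\clP$. Let $q\colon Q \to M$ be the canonical morphism from $Q = \coprod_{G \in \G} G^{(\E(G,M))}$. The morphism $(p,q)\colon P \oplus Q \to M$ is a deflation, since it is the composition of the deflation $p \oplus 1_Q$ with $(1_M,q)\colon M \oplus Q \to M$, and the latter is isomorphic to the projection. Each morphism $G \to M$ with $G \in \G$ lifts along $(p,q)$, so $(p,q)$ splits. Hence $\E = \Add X$, where $X$ is the coproduct of the objects in $\clP \cup \G$.
\end{proof}

\begin{expl}\label{expl:modules}
Recall from~\cite[Proposition 2.2]{St10} that $\Mod R$ is a pure semisimple category precisely when $R$ is a right pure semisimple ring. For any other ring, apply Proposition~\ref{prop:exact} to the pure exact structure, with $\clP$ representing the finitely presented modules. It follows that both forms of Brown representability fail for every full triangulated subcategory of $\Htp{\Mod R}$ containing the pure short exact sequences. This covers the acyclic and the pure acyclic complexes.

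The proposition also applies, with $\clP = \{R\}$, to the class $\D$ of flat Mittag--Leffler modules from~\cite[Theorem 3]{MS12}, because $\D$ is closed under direct sums, extensions and pure submodules. A class of the form $\Add X$ is precovering, while $\D$ is precovering only if $R$ is right perfect~\cite{Sa18}. So both forms fail for $\Htp\D$ unless $R$ is right perfect.
\end{expl}

% ------------------------------------------------------------------------------
\section{Representability over abelian categories}
\label{sec:abelian}

For an arbitrary abelian category, neither the set $\clP$ nor the coproducts in Proposition~\ref{prop:exact} are given in advance. We produce them in turn.

\begin{prop}\label{prop:gen-cogen}
The following are equivalent for an abelian category $\A$:
\begin{enumerate}
\item[(a)] $\Htp\A$ has a cogenerating set.
\item[(b)] There is a set $\G$ of objects of $\A$ such that a morphism $p$ is a split epimorphism whenever $\A(G,p)$ is surjective for all $G \in \G$.
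\item[(c)] $\Htp\A$ has a generating set.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $\C$ be the set from Lemma~\ref{lem:bounded}. Applying that lemma to stalk complexes, we see that each non-zero object has a non-zero morphism to an object of $\C$. Applying it to short exact sequences, we see that $\C$ is a right test set. By Proposition~\ref{prop:symmetry} there is also a left test set $\G_0$, so both parts of Lemma~\ref{lem:count} are available.

We first show that each object has only a set of subobjects. Choose a set of representatives of the monomorphisms with domain in $\C$, and let $\C'$ be the set of their codomains. Suppose $0 \ne N \subseteq M$ and take a non-zero $f\colon N \to C$ with $C \in \C$. The pushout provides a monomorphism $j\colon C \to Q$ and a morphism $g\colon M \to Q$ with $g|_N = jf$. By the choice of $\C'$, there is $b\colon Q \to C'$ with $C' \in \C'$ such that $bj$ is a monomorphism. Then $bg\colon M \to C'$ does not vanish on $N$.

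If $A, A' \subseteq M$ and $A' \not\subseteq A$, we apply this to $(A+A')/A \subseteq M/A$. We obtain a morphism from $M$ to an object of $\C'$ which vanishes on $A$ but not on $A'$. Hence a subobject of $M$ is determined by the set of those morphisms from $M$ to objects of $\C'$ which vanish on it, and the subobjects form a set.

For each subobject $A$ of each object of $\C$, choose a set of representatives of the epimorphisms with codomain $A$. Let $\G_1$ be the set of all their domains, and put $\G = \G_0 \cup \G_1$. Let $p\colon E \to M$ be such that $\A(G,p)$ is surjective for all $G \in \G$, and suppose that $p$ is not an epimorphism. Then $\Coker p$ has a non-zero morphism to an object of $\C$. Denoting its image by $A$, we get a non-zero epimorphism $q\colon M \to A$ with $qp = 0$. The representative equivalent to $q$ has the form $qu$ with $u\colon G \to M$ and $G \in \G_1$. It is non-zero, so $u$ does not factor through $p$, a contradiction. Thus $p$ is an epimorphism, and it splits because $\G_0$ is a left test set.

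(b)$\Rightarrow$(c). Let $Z$ be a complex with $\Hom_{\Htp\A}(G[n],Z) = 0$ for all $G \in \G$ and $n \in \Z$. Then each $\A(G,Z)$ is acyclic, so by (b) each of the morphisms $Z^{n-1} \to \Ker d^n$ is a split epimorphism. Hence $Z$ is contractible, and $\G$ is a generating set.

(c)$\Rightarrow$(a). This is the implication (a)$\Rightarrow$(c) for $\A^\op$, since $\Htp{\A^\op} \cong \Htp\A^\op$.
\end{proof}

\begin{lem}\label{lem:coproducts}
If $\A$ is abelian and $\Htp\A$ has coproducts, then so does $\A$.
\end{lem}

\begin{proof}
Let $M_i$, $i \in I$, be objects of $\A$ and let $\iota_i\colon M_i \to U$ be their coproduct in $\Htp\A$. We claim that the morphisms $H^0(\iota_i)\colon M_i \to H^0(U)$ form a coproduct in $\A$. Any family of morphisms $M_i \to N$ in $\A$ factors through $U$, and hence through $H^0(U)$.

For uniqueness, let $g\colon H^0(U) \to N$ satisfy $gH^0(\iota_i) = 0$ for all $i$. Pushing out the inclusion $H^0(U) \subseteq \Coker d_U^{-1}$ along $g$, we obtain a monomorphism $m\colon N \to N'$ and a chain map $\varphi\colon U \to N'$ with $H^0(\varphi) = mg$. Each $\varphi\iota_i$ is a morphism between stalk complexes in degree $0$ which is annihilated by $H^0$, so it is zero. Therefore $\varphi = 0$ in $\Htp\A$, which gives $mg = 0$ and $g = 0$.
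\end{proof}

The last ingredient is Modoi's representability theorem. Note that idempotents split in any additive category with kernels or with cokernels.

\begin{prop}[{\cite[Theorem 10]{Mo13}}]\label{prop:Modoi}
If an additive category $\B$ has products, kernels and a product generator, then $\Htp\B$ satisfies Brown representability for the dual. Dually, if $\B$ has coproducts and cokernels and is pure semisimple, then $\Htp\B$ satisfies Brown representability.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Assume (2). For any family of complexes $Z_i$, the functor $\prod_i \Hom_{\Htp\A}(Z_i,-)$ is homological and preserves products, so it is representable. Thus $\Htp\A$ has coproducts, and so does $\A$ by Lemma~\ref{lem:coproducts}. By Proposition~\ref{prop:MS}, $\Htp\A$ has a cogenerating set, so there is a set $\G$ as in Proposition~\ref{prop:gen-cogen}(b). For each $M \in \A$, the canonical morphism
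\[ \coprod_{G \in \G} G^{(\A(G,M))} \la M \]
is then a split epimorphism. Hence $\A = \Add\big(\coprod_{G \in \G} G\big)$, which is (3).

The implication (1)$\Rightarrow$(4) is dual to this one. Proposition~\ref{prop:Modoi} gives (3)$\Rightarrow$(1) and (4)$\Rightarrow$(2), which closes the cycle. The assertion about rings follows from~\cite[Proposition 2.2]{St10}.
\end{proof}

% ------------------------------------------------------------------------------
\section{Representability over accessible categories}
\label{sec:accessible}

We recall some terminology from~\cite{AR94}. Let $\lambda$ be an infinite regular cardinal. An object $P$ is \emph{$\lambda$--presentable} if $\B(P,-)$ preserves $\lambda$--directed colimits. The category $\B$ is \emph{$\lambda$--accessible} if it has $\lambda$--directed colimits and there is a set $\clP$ of $\lambda$--presentable objects such that each object is a $\lambda$--directed colimit of objects of $\clP$. It is \emph{accessible} if this holds for some $\lambda$, \emph{finitely accessible} if it holds for $\lambda = \aleph_0$, and \emph{locally presentable} if it is accessible and cocomplete. In an accessible category idempotents split and each object is $\mu$--presentable for some $\mu$. Locally presentable categories are complete.

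To apply Proposition~\ref{prop:exact} we use the $\lambda$--pure exact structure. The facts we need about it are standard, but we include a proof.

\begin{lem}\label{lem:pure}
Let $\B$ be a $\lambda$--accessible additive category with coproducts, and let $\clP$ be as above. The sequences $K \to E \to M$ which all functors $\B(P,-)$ with $P \in \clP$ take to short exact sequences form an exact structure on $\B$. Any $\lambda$--directed colimit of split short exact sequences is a conflation, and each object admits a deflation from a coproduct of objects of $\clP$.
\end{lem}

\begin{proof}
Let $\Mod\clP$ be the category of additive functors $\clP^\op \to \Ab$, and let $h\colon \B \to \Mod\clP$ be the restricted Yoneda functor. It preserves $\lambda$--directed colimits. For $M \in \B$, write $M = \varinjlim_{i \in I} M_i$, where $I$ is a $\lambda$--directed poset and $M_i \in \clP$. Then
\[ \Hom(hM,hN) \cong \varprojlim \Hom(hM_i,hN) \cong \varprojlim \B(M_i,N) \cong \B(M,N), \]
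so $h$ is fully faithful.

Given an exact sequence $0 \to hK \to F \to hM \to 0$, the functor $F$ is the $\lambda$--directed colimit of its pullbacks $F_i$ along $hM_i \to hM$. As $hM_i$ is projective, we have $F_i \cong h(K \oplus M_i)$. By full faithfulness the system $(F_i)$ comes from $\B$, so $F$ lies in the essential image of $h$. This image is therefore closed under extensions, and $\B$ inherits the exact structure described in the statement. The assertion about colimits follows because directed colimits of abelian groups are exact.

Finally, the subsets $L \subseteq I$ which have cardinality less than $\lambda$ and possess a greatest element $m(L)$ form a $\lambda$--directed poset under inclusion. The canonical morphism $\coprod_{i \in I} M_i \to M$ is the colimit, over this poset, of the split epimorphisms $\coprod_{i \in L} M_i \to M_{m(L)}$. These have kernels since idempotents split, so their colimit is a deflation.
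\end{proof}

An object $X$ of a category with coproducts is \emph{$\mu$--small} if each morphism from $X$ to a coproduct factors through a subcoproduct with fewer than $\mu$ terms. It is \emph{small} if it is $\mu$--small for some $\mu$. A $\mu$--presentable object is $\mu$--small.

We use the definition of well generation given in~\cite[Definition 1.1]{St10}. It asks for a regular cardinal $\mu$ and a set $\clS$ of $\mu$--small objects with two properties. First, only zero objects $Z$ satisfy $\Hom(S,Z) = 0$ for all $S \in \clS$. Second, each morphism $S \to \coprod Z_i$ with $S \in \clS$ factors through a coproduct of morphisms $S_i \to Z_i$ with $S_i \in \clS$. The next lemma is essentially known; compare~\cite[\S\S3--5]{St10} and~\cite{PS22}.

\begin{lem}\label{lem:well-gen}
Let $\B$ be an additive category with coproducts and splitting idempotents in which every object is small. Then $\Htp{\Add X}$ is well generated for each $X \in \B$, and $\Htp\B$ is locally well generated.
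\end{lem}

\begin{proof}
Let $X$ be $\mu$--small, with $\mu$ regular and uncountable. Call a complex $Z$ \emph{free} if $Z^n = X^{(J_n)}$ for each $n$, and call $J = \bigsqcup_n J_n$ its \emph{basis}. For any complex $Z$ over $\Add X$, Eilenberg's swindle provides a coproduct $F$ of copies of $X$ such that $Z^n \oplus F \cong F$ for all $n$. Adding to $Z$ a contractible complex with all components $F \oplus F$, we see that $Z$ is homotopy equivalent to a free complex. So we may work with free complexes only. Let $\clS$ be a set of representatives of the free complexes whose basis has fewer than $\mu$ elements.

Let $Z$ be free with basis $J$. For each $j \in J_n$, choose a subset $\sigma(j) \subseteq J_{n+1}$ of cardinality less than $\mu$ such that the restriction of $d^n$ to the $j$-th summand factors through $X^{(\sigma(j))}$. Call $L \subseteq J$ \emph{closed} if $\sigma(j) \subseteq L$ for all $j \in L$. A closed subset $L$ is the basis of a subcomplex $Z_L$ of $Z$. Unions of closed subsets are closed, and each subset of cardinality less than $\mu$ lies in a closed one of cardinality less than $\mu$.

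It follows that a chain map from $S \in \clS$ to a coproduct $\coprod Z_i$ of free complexes factors through $\coprod (Z_i)_{L_i}$, where the $L_i$ are closed and $\sum |L_i| < \mu$. This proves that $S$ is $\mu$--small and has the required factorization property.

Suppose next that $Z$ is free and that all chain maps from $\clS$ to $Z$ are null-homotopic. Write its basis as the union of a continuous chain of closed subsets $L_\alpha$ with $L_0 = \emptyset$ and $|L_{\alpha+1} \setminus L_\alpha| < \mu$. We construct compatible null-homotopies $s_\alpha$ of the inclusions $e_\alpha\colon Z_{L_\alpha} \to Z$. At limit ordinals the earlier homotopies glue, since the components are coproducts. Given $s_\alpha$, extend it by zero to a graded map $s$ on $Z_{L_{\alpha+1}}$. The chain map $e_{\alpha+1} - ds - sd$ factors through $Z_{L_{\alpha+1}}/Z_{L_\alpha}$, which is isomorphic to a member of $\clS$. Hence it has a null-homotopy $t$ vanishing on $Z_{L_\alpha}$, and we put $s_{\alpha+1} = s+t$. In the end we obtain a contraction of $Z$. Thus $\Htp{\Add X}$ is well generated.

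Finally, any set of complexes over $\B$ lies in $\Htp{\Add X}$, where $X$ is the coproduct of their components. In a well generated category, a localizing subcategory generated by a set is again well generated~\cite[Theorem 7.2.1]{Kr10}. Hence $\Htp\B$ is locally well generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accessible}]
Let $\B$ be $\lambda$--accessible. By Lemma~\ref{lem:well-gen}, $\Htp\B$ is locally well generated. If it satisfies Brown representability for the dual, then $\B = \Add X$ for some $X$ by Lemma~\ref{lem:pure} and Proposition~\ref{prop:exact}. So $\Htp\B$ is well generated, again by Lemma~\ref{lem:well-gen}.

Conversely, let $\Htp\B$ be well generated. It is then generated by a set as a localizing subcategory, and this implies $\B = \Add X$ for some $X$ by~\cite[Theorem 2.5]{St10}.

Suppose first that $\B$ is locally presentable. By Proposition~\ref{prop:Modoi} it suffices to find a product generator. Choose a regular $\mu \ge \lambda$ such that $X$ is $\mu$--presentable. Given a set $I$, let $L$ run over its subsets of cardinality less than $\mu$, and consider the morphism
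\[ u\colon X^{(I)} \la N = \prod_L X^{(L)} \]
whose components are the projections. Its restriction $u_L$ to any $X^{(L)}$ is a split monomorphism. The split exact sequences $X^{(L)} \to N \to \Coker u_L$ form a $\mu$--directed system. By Lemma~\ref{lem:pure}, their colimit
\[ X^{(I)} \overset{u}\la N \overset{p}\la M \]
is a conflation. The map $\B(X,p)$ is surjective because $X$ is $\mu$--presentable. As $M \in \Add X$, the conflation splits. Therefore $X^{(I)} \in \Prod X^{(\mu)}$ for all $I$, and $X^{(\mu)}$ is a product generator.

Suppose now that $\B$ is finitely accessible. By~\cite[\S\S4 and 5]{St10}, $\B$ is equivalent to the category of flat modules over a small additive category, and it is pure semisimple if and only if all these flat modules are projective. The homotopy category of projective modules over a small preadditive category satisfies Brown representability for the dual by~\cite[Theorem 2.1]{Mo15}, so $\Htp\B$ does too. For $\B = \Flat R$, pure semisimplicity thus means that flat right $R$--modules are projective, that is, $R$ is right perfect.
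\end{proof}

% ------------------------------------------------------------------------------
\section{The failure of symmetry over additive categories}
\label{sec:examples}

Both categories in Theorem~\ref{thm:examples} come from one construction. It yields an object $C$ whose powers $C^\kappa$ keep acquiring new summands as $\kappa$ grows.

Fix a field $k$, and let $\Lambda$ be either $k$ or $k[\varepsilon]/(\varepsilon^2)$. In both cases the free, the projective and the injective $\Lambda$--modules coincide, so free modules are closed under products and summands. Let $\Reg$ be the class of infinite regular cardinals. For $\kappa \in \Reg$ and a vector space $V$, let $V^{<\kappa}$ be the space of functions $\kappa \to V$ whose support has cardinality less than $\kappa$, and put
\[ G_\kappa V = \Lambda \otimes_k V^{<\kappa}. \]
This is an exact functor from vector spaces to free $\Lambda$--modules. The canonical map
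\[ G_\kappa\Big(\prod_{i \in I} V_i\Big) \la \prod_{i \in I} G_\kappa V_i \tag{$*$} \]
is always injective, and by regularity it is bijective if $|I| < \kappa$. It is not surjective if $I = \kappa$ and all $V_i = k$, since its image misses the family of characteristic functions of the points of $\kappa$.

\begin{defn}\label{def:B}
An object $M$ of the category $\B_\Lambda$ consists of a vector space $M_0$ and, for each $\kappa \in \Reg$, a free $\Lambda$--module $M_\kappa$ containing $G_\kappa M_0$ as a submodule, such that
\[ \supp M = \{ \kappa \in \Reg \mid M_\kappa \ne G_\kappa M_0 \} \]
is a set. A morphism $f\colon M \to N$ consists of a linear map $f_0\colon M_0 \to N_0$ and $\Lambda$--linear maps $f_\kappa\colon M_\kappa \to N_\kappa$ extending $G_\kappa f_0$.
\end{defn}

For $\kappa \notin \supp M$, the data $M_\kappa$ and $f_\kappa$ are determined by $M_0$ and $f_0$. So objects and morphisms can be coded by sets, and $\B_\Lambda$ is an additive category with small $\Hom$--sets.

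Since $G_\kappa M_0$ is injective, we can write $M_\kappa = G_\kappa M_0 \oplus W_\kappa(M)$ with $W_\kappa(M)$ free. Having fixed such complements, we get an isomorphism
\[ \B_\Lambda(M,N) \cong \Hom_k(M_0,N_0) \times \prod_{\kappa \in \supp M} \Hom_\Lambda\big(W_\kappa(M),N_\kappa\big), \tag{$**$} \]
natural in $N$. For a vector space $V$, let $F(V)$ be the object with $F(V)_0 = V$ and empty support. For a free $\Lambda$--module $W$, let $E_\kappa(W)$ be the object with $W$ at the index $\kappa$ and zero at all other indices, including $0$. The functors $F$ and $E_\kappa$ are fully faithful.

\begin{lem}\label{lem:B}
The category $\B_\Lambda$ has products, coproducts and splitting idempotents, all its objects are small, and $C = F(k)$ is a product generator. If $\Lambda = k$, then $\B_\Lambda$ also has kernels and cokernels.
\end{lem}

\begin{proof}
Idempotents split componentwise. The product of objects $M^i$, $i \in I$, has components $\prod M^i_0$ and $\prod M^i_\kappa$, with the embeddings induced by $(*)$. Its support is a set, because it avoids each $\kappa > |I|$ lying outside $\bigcup \supp M^i$. The universal property holds componentwise.

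By $(**)$, the coproduct $N$ of the $M^i$ is given by
\[ N_0 = \bigoplus_i M^i_0, \qquad N_\kappa = G_\kappa N_0 \oplus \bigoplus_i W_\kappa(M^i). \]
Each element of $N_0$ comes from a finite subcoproduct, and each element of $N_\kappa$ comes from a subcoproduct with at most $\kappa$ terms. So by $(**)$, any morphism $M \to N$ factors through a subcoproduct with at most
\[ \aleph_0 + |M_0| + \sum_{\kappa \in \supp M} \kappa \cdot |W_\kappa(M)| \]
terms. Hence $M$ is small.

The choice of complements decomposes any object as
\[ M \cong F(M_0) \oplus \prod_{\kappa \in \supp M} E_\kappa\big(W_\kappa(M)\big). \]
In particular, $F(k^I)$ is a summand of $C^I$. Each vector space $V$ is a summand of some $k^I$, so $F(V) \in \Prod C$. Further, $\kappa \in \supp C^\kappa$, because $(*)$ is not surjective in this case. Therefore $E_\kappa(\Lambda)$ is a summand of $C^\kappa$. Each free module $W$ is a summand of a power of $\Lambda$, so $E_\kappa(W) \in \Prod C$. The decomposition now shows that $\B_\Lambda = \Prod C$.

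Let finally $\Lambda = k$ and let $f\colon M \to N$ be a morphism. Since each $G_\kappa$ is exact, the componentwise kernels form an object with support contained in $\supp M$, and this object is a kernel of $f$. To construct a cokernel, let $U \subseteq N_0$ be the subspace spanned by $\Img f_0$ and by all values of all functions in $G_\kappa N_0 \cap \Img f_\kappa$, for all $\kappa \in \Reg$. Put
\[ Q_0 = N_0/U, \qquad Q_\kappa = N_\kappa/(\Img f_\kappa + G_\kappa U). \]
By the modular law and the choice of $U$, we have $G_\kappa N_0 \cap (\Img f_\kappa + G_\kappa U) = G_\kappa U$. So the induced map $G_\kappa Q_0 \to Q_\kappa$ is injective, and it is bijective for $\kappa \notin \supp N$. Thus $Q$ is an object, and the projection $N \to Q$ annihilates $f$. If $gf = 0$, then $g_0$ vanishes on $U$, because $g_\kappa$ extends $G_\kappa g_0$. Hence $g_\kappa$ vanishes on $\Img f_\kappa + G_\kappa U$, and $g$ factors uniquely through $Q$.
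\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $\B_1 = \B_\Lambda$ for $\Lambda = k$, and $\B_2 = \B_\Lambda$ for $\Lambda = k[\varepsilon]/(\varepsilon^2)$. The assertions about these categories themselves are contained in Lemma~\ref{lem:B}. Their homotopy categories are locally well generated by Lemma~\ref{lem:well-gen}, and $\Htp{\B_1}$ satisfies Brown representability for the dual by Proposition~\ref{prop:Modoi}.

Let $\clS$ be any set of complexes over $\B_\Lambda$, and choose $\kappa \in \Reg$ outside the supports of all their components. By $(**)$, none of these components has a non-zero morphism to $E_\kappa(\Lambda)$. So $\clS$ is not generating. By Proposition~\ref{prop:MS}, Brown representability fails for both $\Htp{\B_1}$ and $\Htp{\B_2}$.

Now let $\Lambda = k[\varepsilon]/(\varepsilon^2)$, and consider the complex
\[ Z\colon \qquad \cdots \overset{\varepsilon}\la \Lambda \overset{\varepsilon}\la \Lambda \overset{\varepsilon}\la \Lambda \overset{\varepsilon}\la \cdots. \]
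It is contractible over $k$, but not over $\Lambda$. Since $E_\kappa$ is fully faithful, $E_\kappa(Z)$ is non-zero in $\Htp{\B_2}$. For $S \in \clS$ and $\kappa$ as above, we have $S_\kappa = \Lambda \otimes_k U$, where $U = (S_0)^{<\kappa}$ is a complex of vector spaces. As $\Lambda \cong \Hom_k(\Lambda,k)$, the total $\Hom$--complexes satisfy
\[
\Hom^\bullet_{\B_2}\big(E_\kappa(Z),S\big) \cong \Hom^\bullet_\Lambda\big(Z,\Hom_k(\Lambda,U)\big) \cong \Hom^\bullet_k(Z,U),
\]
and the last complex is acyclic. Thus $E_\kappa(Z)$ has no non-zero morphism in $\Htp{\B_2}$ to a shift of $S$, and $\clS$ is not cogenerating. By Proposition~\ref{prop:MS}, $\Htp{\B_2}$ does not satisfy Brown representability for the dual.
\end{proof}

\begin{rem}\label{rem:subobjects}
One can see which step in the proof of Proposition~\ref{prop:gen-cogen} fails for $\B_1$. For each $\kappa \in \Reg$, a non-zero element of $G_\kappa k$ defines a monomorphism $E_\kappa(k) \to C$. So $C$ has a proper class of pairwise non-isomorphic subobjects.
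\end{rem}

% ------------------------------------------------------------------------------
\end{document}
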